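\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ui}{\mathrm{U}^\imath}
\newcommand{\Uiv}{\mathrm{U}^\imath_v}
\newcommand{\Zi}{Z_0^\imath}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
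\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bw}{w_\bullet}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}

\title[Simple modules of iquantum groups at roots of unity]
{Simple modules of iquantum groups at roots of unity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Uiv$ be the iquantum group of a symmetric pair $(\g,\fk)$ at a root of unity of odd order $\ell$. Song and Zhang proved that its fibre algebras over the Frobenius center are constant along twisted conjugacy classes, that its simple modules have dimension at most $\ell^{(\dim\fk-\rank\fk)/2}$, and that equality holds over every class of maximal dimension. We give a shorter proof under the same hypotheses. Both dimension statements come from one flat family, which degenerates the fibre algebras to twisted group algebras of finite abelian groups. The proof uses no relative braid group symmetries, no $K$-matrices, and no knowledge of the full center. The description of the full center follows afterwards.
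\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$. Let $v$ be a primitive $\ell$th root of unity, with $\ell$ odd and prime to the root lengths. The De Concini--Kac quantum group $\U_v$ is finite over a central subalgebra $Z_0\cong\C[G^*]$, where $G^*$ is the dual Poisson--Lie group. De Concini, Kac and Procesi \cite{DCK90,DCKP92,DCKP93} related the simple $\U_v$-modules to the conjugacy classes of $G$.

Let $\theta$ be an involution of $G$ and let $\fk=\g^\theta$. Letzter \cite{Le02} attached to $\theta$ a coideal subalgebra of the quantum group, the \emph{iquantum group}. Song \cite{So24} identified its semi-classical limit with the functions on a homogeneous space $\X=K^\perp\backslash G^*$. Song and Zhang \cite{SZ26} then extended the theory of De Concini--Kac--Procesi to its specialization $\Uiv\subset\U_v$. They treat the quantized coordinate algebras of symmetric spaces in \cite{SZ26b}. As far as we know, \cite{SZ26} contains the only proofs so far of the three theorems below.

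\subsection{The main theorem}
The first result sets up the fibre algebras.

\begin{thmintro}[{cf.\ \cite[\S1.3]{SZ26}}]\label{thm:A}
The coideal Poisson subalgebra $\Zi:=\C[\X]$ of $Z_0$ equals $Z_0\cap\Uiv$. The algebra $\Uiv$ is a free $\Zi$-module of rank $\ell^{\dim\fk}$, with a basis of ordered monomials.
\end{thmintro}

For $x\in\X$ with maximal ideal $\mathfrak m_x\subset\Zi$, put $\Ui_{v,x}=\Uiv/\mathfrak m_x\Uiv$. Each simple $\Uiv$-module factors through exactly one of these algebras. Define
\[
\varphi:\X\to G,\qquad K^\perp(b_1,b_2)\mapsto\theta(b_1)^{-1}b_2 .
\]
The \emph{twisted conjugacy class} of $g\in G$ is $\{\theta(k)^{-1}gk\mid k\in G\}$. Set $N_0=(\dim\fk-\rank\fk)/2$. The main theorem is the following.

\begin{thmintro}[{cf.\ \cite[\S\S1.4--1.5]{SZ26}}]\label{thm:B}
Let $x,y\in\X$.
\begin{enumerate}
\item If $\varphi(x)$ and $\varphi(y)$ are twisted conjugate, then $\Ui_{v,x}\cong\Ui_{v,y}$.
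\item Every simple $\Uiv$-module has dimension at most $\ell^{N_0}$. For $x$ in a dense open subset of $\X$, the algebra $\Ui_{v,x}$ is a product of $\ell^{\rank\fk}$ copies of $\Mat_{\ell^{N_0}}(\C)$.
\item If the class of $\varphi(x)$ has the maximal dimension $\dim\g-\rank\fk$, then every simple $\Ui_{v,x}$-module has dimension $\ell^{N_0}$.
\end{enumerate}
\end{thmintro}

The next result is not used in the proof of Theorem~\ref{thm:B}.

\begin{thmintro}[{cf.\ \cite[\S1.6]{SZ26}}]\label{thm:C}
The center of $\Uiv$ is generated by $\Zi$ and the specialization of the Kolb--Letzter center. It is a free $\Zi$-module of rank $\ell^{\rank\fk}$.
\end{thmintro}

We do not address the branching laws, the braid group compatibility, or the divisibility conjecture of \cite{SZ26}.

\subsection{Comparison with the original proof}
The proof of Theorem~\ref{thm:B} is shortened in four places.

\emph{The filtration.} In \cite{SZ26}, a filtration of $\Uiv$ is built on the PBW basis coming from relative braid group symmetries \cite{SZ25}. We restrict a filtration of $\U_v$. The graded algebra is then a monomial subalgebra of $\Gr\U_v$, and no relations in $\Uiv$ have to be checked.

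\emph{The upper bound.} In \cite{SZ26}, one proves that $\Uiv$ is integrally closed and bounds its center from below, using the integrality and the leading terms of central elements built from the $K$-matrix. We observe that a general fibre of $\Gr\Uiv$ is semisimple, hence rigid. It is therefore isomorphic to a general fibre of $\Uiv$.

\emph{The classes of maximal dimension.} In \cite{SZ26}, one determines the Poisson center of $\C[\X]$ and the defining ideal of a leaf closure. We only use that the twisted characters of $G$ are constant on a leaf, together with a dimension count.

\emph{The parametrization.} In \cite{SZ26}, one compares $\X$ with a twisted Poisson structure on $G$, computes the covering group of $\varphi$, and uses two kinds of rescalings. We show directly that the $2$-torsion of the maximal torus permutes the leaves over a class transitively.

\subsection{Earlier ideas}
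The filtration of $\U_v$ comes from \cite{DCK90}. Rigidity of semisimple algebras was used in \cite{DCKP95} to compute degrees of iterated Ore extensions. Degenerating a leaf to a coordinate subspace is the method of \cite{DCKP93}, also followed in \cite{SZ26}. Lemma~\ref{lem:rad} is a short form of the kernel computations in \cite[\S10]{DCP93} and \cite[\S4]{SZ26}, and Section~\ref{sec:center} condenses \cite[\S5]{SZ26}. Lemma~\ref{lem:leaf} is an instance of the description of leaves in \cite{LY08,Lu14}, and the connectedness argument after it follows Richardson \cite{Ri92}. Lemma~\ref{lem:rankone} is due to Sale \cite{Sa20}. It resembles the Chebyshev cancellations of \cite{BoW16}, and we prove it from relations found in \cite{BW21}. No result of \cite{SZ26} is used.

\subsection{Organization}
Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:frob} proves Theorem~\ref{thm:A}, and Section~\ref{sec:par} proves Theorem~\ref{thm:B}(1). Section~\ref{sec:gr} studies the graded algebra. Section~\ref{sec:dim} finishes the proof of Theorem~\ref{thm:B}, and Section~\ref{sec:center} proves Theorem~\ref{thm:C}.

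\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups}
We keep the conventions of \cite[\S2]{SZ26}. The simple roots are $\alpha_i$ $(i\in\I)$, with $(\alpha_i,\alpha_i)=2\epsilon_i$. The fundamental weights are $\omega_i$, and $Q\subset P$ are the root and weight lattices. Put $q_i=q^{\epsilon_i}$. The quantum group $\U$ over $\C(q^{1/2})$ has generators $E_i,F_i,K_\mu$ $(\mu\in P)$, normalized by
\[
[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i),\qquad K_i=K_{\alpha_i}.
\]
Let $T_i=T''_{i,+1}$ be the braid group symmetries \cite{Lus93}.

Let $\ell$ be odd and prime to all $\epsilon_i$. We assume $\ell>1$, since for $\ell=1$ the algebra $\Uiv$ is $\C[\X]$ by \cite{So24}. Fix a primitive $\ell$th root of unity $\tilde v$ and put $v=\tilde v^2$. Let $\cO$ be the local ring of $\C[q^{1/2}]$ at $q^{1/2}=\tilde v$. It has the uniformizer $\hbar=q-v$.

Let $(\I=\I_\circ\sqcup\I_\bullet,\tau)$ be a Satake diagram, and let $\bw$ be the longest element for $\I_\bullet$. Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$ \emph{beginning} with a reduced word $\bw=s_{i_1}\cdots s_{i_M}$. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}F_{i_k}$. For $\ba\in\N^N$, write $F^\ba=F_{\beta_N}^{a_N}\cdots F_{\beta_1}^{a_1}$ and $|\ba|=\sum a_k\beta_k$. Define $E_{\beta_k}$ and $E^\bc$ in the same way.

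\begin{proposition}[\cite{DCK90,DCP93}]\label{prop:PBW}
The monomials $F^\ba K_\mu E^\bc$ form a basis of $\U$, and their $\cO$-span $\U_\cO$ is a subalgebra. For $j<k$, the element
\[
F_{\beta_k}F_{\beta_j}-q^{-(\beta_j,\beta_k)}F_{\beta_j}F_{\beta_k}
\]
is a combination of monomials in the $F_{\beta_s}$ with $j<s<k$. The same holds with $E$ in place of $F$. The algebra $\U_v=\U_\cO/\hbar\U_\cO$ is a domain. The monomials with $\ba,\bc\in\ell\N^N$ and $\mu\in\ell P$ span a central subalgebra $Z_0$ of $\U_v$.
\end{proposition}

The \emph{depth} of $F^\ba K_\mu E^\bc$ is $\het|\ba|$. The \emph{top part} of a nonzero element is the sum of its terms of greatest depth. Depth is the algebra filtration which gives degree one to the $F_i$ and degree zero to the other generators. In the associated graded algebra, the $E_i$ commute with the $F_j$.

\subsection{Quantum symmetric pairs}
Let $\theta=-\bw\tau$ act on $P$. It fixes $\alpha_j$ for $j\in\I_\bullet$. Let $\U^+_\bullet$ be generated by the $E_j$ with $j\in\I_\bullet$. The iquantum group $\Ui$ is generated by $\U_\bullet^+$, the $K_\mu$ with $\mu\in P^\theta$, and the elements
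\[
B_i=F_i+Y_i,\qquad
Y_i=\begin{cases}\varsigma_i\,T_{\bw}(E_{\tau i})K_i^{-1}&(i\in\I_\circ),\\ 0&(i\in\I_\bullet).\end{cases}
\]
The parameters $\varsigma_i\in\pm q^{\Z/2}$ are those of \cite[\S2.2]{SZ26}. Put $\Ui_\cO=\Ui\cap\U_\cO$ and $\Uiv=\Ui_\cO/\hbar\Ui_\cO$. Since $\Ui_\cO\cap\hbar\U_\cO=\hbar\Ui_\cO$, this is a subalgebra of $\U_v$. Set
\[
\Lambda=\Z^N\oplus P^\theta\oplus\Z^M,\qquad \Lambda^+=\N^N\times P^\theta\times\N^M .
\]
For $\be=(\ba,\mu,\bc)\in\Lambda^+$, write $\sx^\be=F^\ba K_\mu E^\bc$, where $\bc$ is extended by zeros.

\begin{proposition}[{\cite[Proposition~6.2]{Ko14}; see also \cite{Le02}}]\label{prop:Kolb}
Choose words in the $F_i$ forming a basis of $\U^-$. The same words in the $B_i$ form a basis of $\Ui$ as a right module over the algebra generated by $\U^+_\bullet$ and the $K_\mu$ with $\mu\in P^\theta$.
\end{proposition}

Kolb uses only $\mu\in Q^\theta$. The extension is immediate, because conjugation by $K_\mu$ with $\mu\in P^\theta$ rescales each generator. We need only the following consequence:
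\begin{equation}\label{eq:top}
\text{the top part of any element of $\Ui$ lies in the span of the $\sx^\be$, $\be\in\Lambda^+$.}
\end{equation}

Let $\tau_0=-w_0$ and $\sigma=\tau\tau_0=\theta\bw w_0$. Both are diagram automorphisms, they commute, and $\sigma^2=1$. Put $n=\dim\fk$ and $m=\rank\fk$. The root space decomposition gives $n=\rank\Lambda$. The number of $\sigma$-orbits in $\I$ is $m$; see \cite[Propositions~9.1--9.2]{KL08}.

\subsection{Poisson structures}
Let $H$ be the maximal torus of $G$, and let $U^\pm$ be the maximal unipotent subgroups. In $D=G\times G$, consider the diagonal $G_\Delta$ and the subgroups
\[
G^*=\{(u_+h,h^{-1}u_-)\mid u_\pm\in U^\pm,\ h\in H\},\qquad G_\theta=\{(g,\theta g)\mid g\in G\}.
\]
Here $\theta$ is the involution of $G$ attached to the Satake diagram and the signs of the parameters, as in \cite{So24}. Let $K^\perp$ be the identity component of $G^*\cap G_\theta$. Its Lie algebra $\fk^\perp$ has dimension $\dim\g-n$, and $\X=K^\perp\backslash G^*$ is affine.

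Equip $\mathfrak d=\g\oplus\g$ with the difference of the invariant forms on its summands. Then $\g^*$, $\g_\Delta$ and $\g_\theta$ are Lagrangian, and $\mathfrak d=\g^*\oplus\g_\Delta$. Let $\pr:\mathfrak d\to\g^*$ be the projection. Identify covectors on $G^*$ with $\g_\Delta$ by right translation, and vectors with $\g^*$ by left translation. Up to a constant, the Poisson structure of $G^*$ at $c$ is the map
\begin{equation}\label{eq:dress}
\eta\longmapsto\pr(\Ad_{c^{-1}}\eta),\qquad\eta\in\g_\Delta;
\end{equation}
see \cite{LW90}.

For central elements $a,b$ of $\U_v$ or of $\Uiv$, define $\{a,b\}$ as the class of $[\tilde a,\tilde b]/\hbar$, where $\tilde a,\tilde b$ are lifts. The result does not depend on the lifts.

\begin{proposition}[\cite{DCKP92,DCP93}]\label{prop:Z0}
Up to a constant factor in the bracket, $Z_0\cong\C[G^*]$ as Poisson Hopf algebras. The element $K_\mu^\ell$ corresponds to $\mu(h)$. The $E_\beta^\ell$ and the $F_\beta^\ell$ correspond to coordinates on $u_+$ and on $u_-$, attached to the root subgroups for $\beta$ and $-\beta$. The Poisson subalgebras $\C[U^+]$ and $\C[U^-]$ are generated, as Poisson algebras, by the $E_i^\ell$ and by the $F_i^\ell$ respectively.
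\end{proposition}

\begin{proposition}[{\cite[Theorem~1 and Lemma~3.4]{So24}}]\label{prop:Song}
The algebra $\Zi=\C[\X]$ is the Poisson subalgebra of $Z_0$ generated by
\[
F_i^\ell+Y_i^\ell\ \ (i\in\I),\qquad E_j^\ell\ \ (j\in\I_\bullet),\qquad K_\mu^\ell\ \ (\mu\in P^\theta).
\]
\end{proposition}

Song works at $q=1$. We have transported his statement by the Frobenius isomorphism of \cite{DCP93}, which raises $E_i,F_i,K_\mu$ to their $\ell$th powers and commutes with the $T_i$. He also takes $G$ adjoint. To pass to our case, write $\C[G^*]=\bigoplus_{\mu\in P/Q}K_\mu^\ell\,\C[G^*_{\rm ad}]$. A summand has nonzero invariants under the torus of $K^\perp$ only if $\mu\in P^\theta+Q$. Hence $\C[\X]=\sum_{\mu\in P^\theta}K_\mu^\ell\,\C[\X_{\rm ad}]$.

\subsection{Families of algebras}

\begin{proposition}\label{prop:fam}
Let $\mathcal Y$ be an affine variety. Let $R$ be a $\C[\mathcal Y]$-algebra which is free of finite rank, with fibres $R_y$.
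\begin{enumerate}
\item The set of $y$ for which $R_y$ is isomorphic to a given semisimple algebra is open.
\item The set of $y$ for which all simple $R_y$-modules have dimension at least $k$ is open.
\item Suppose that $\mathcal Y$ is smooth and Poisson, and that the derivations $\{a,\cdot\}$ extend to $R$, linearly in $a$. Then the isomorphism class of $R_y$ is constant on each symplectic leaf.
\end{enumerate}
\end{proposition}

Part (1) is the rigidity of semisimple algebras \cite{Ga75}, and part (3) is \cite[Theorem~4.2]{BG03}. In (2), the complement consists of those $y$ for which $R_y$ has a proper left ideal of codimension less than $k$. It is closed because Grassmannians are projective.

\section{The Frobenius center}\label{sec:frob}

\subsection{A rank one identity}

\begin{lemma}\label{lem:rankone}
For $i\in\I_\circ$, the element $F_i^\ell+Y_i^\ell$ lies in $\Uiv$.
\end{lemma}

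\begin{proof}
Drop the index $i$ from $F,Y,B$, and put $X=T_{\bw}(E_{\tau i})$. By \cite[3.1.6]{Lus93}, $[X,F]$ is a combination of $r_i(X)K_i$ and $K_i^{-1}\,{}_ir(X)$, where $r_i$ and ${}_ir$ are Lusztig's skew derivations. Hence
\[
YF-q_i^2FY=Z+W,\qquad Z\in\U_\bullet^+,\quad W\in\U_\bullet^+K_i^{-2}.
\]
If $\tau i\ne i$, then $Z=W=0$. If $\tau i=i$ and $\bw\alpha_i=\alpha_i$, then $Z$ and $WK_i^2$ are scalars. In the remaining case $T_i(X)\in\U^+$, so ${}_ir(X)=0$ by \cite[38.1.6]{Lus93}, and $W=0$. Here $[Z,F]=0$, so $[Z,Y]=[Z,B]$ lies in $\Ui\cap\U^+K_i^{-1}$. This intersection is zero by \eqref{eq:top}. Thus in every case $Z\in\Ui_\cO$ commutes with $F,Y,W$, the element $W$ commutes with $YF$, and $FW=q_i^{-4}WF$.

Now work in $\U_v[F^{-\ell}]$, where $\zeta=v^{2\epsilon_i}$ has order $\ell$. Put $a_j=F^j(YF)F^{-j}$ for $j\in\Z/\ell$. Then $a_j-\zeta a_{j+1}=Z+\zeta^{-2j}W$, and so
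\[
a_j=z+\zeta^{-j}c+\zeta^{-2j}w,\qquad
z=\frac{Z}{1-\zeta},\quad w=\frac{W}{1-\zeta^{-1}},\quad c=a_0-z-w .
\]
The elements $z,c,w,F^{\pm\ell}$ generate a commutative algebra. We have $BF^j=F^{j+1}+F^{j-1}a_{1-j}$. So the row $e=(1,F,\dots,F^{\ell-1})$ satisfies $Be=eJ$ for a cyclic tridiagonal matrix $J$ over this algebra. Expanding the determinant gives
\[
\det(t-J)=\sum_{0\le2k<\ell}(-1)^kp_k\,t^{\ell-2k}-F^\ell-Y^\ell .
\]
Here $p_k$ is the sum of the products $a_{j_1}\cdots a_{j_k}$ over the $k$-subsets of $\Z/\ell$ with no two neighbours. The last two terms come from the two $\ell$-cycles, since $Y^\ell=F^{-\ell}\prod_ja_j$.

As a formal polynomial in $z,c,w$, the sum $p_k$ is invariant under $(c,w)\mapsto(\zeta^{-1}c,\zeta^{-2}w)$. So each of its monomials $z^{k-r-s}c^rw^s$ has $\ell\mid r+2s$. Since $r+2s\le2k<\ell$, we get $p_k\in\C z^k$. The Cayley--Hamilton theorem, applied to the first entry of $e$, now gives
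\[
F^\ell+Y^\ell=\sum_k(-1)^kB^{\ell-2k}p_k\in\Uiv.\qedhere
\]
\end{proof}

The algebra $Z_0\cap\Uiv$ is closed under the bracket, since lifts can be taken in $\Ui_\cO$. Proposition~\ref{prop:Song} and Lemma~\ref{lem:rankone} therefore give $\Zi\subset Z_0\cap\Uiv$.

\subsection{PBW bases}
The formulas for the $T_i$ have the denominators $q_i-q_i^{-1}$ and $[-a_{ij}]_i!$, which are units of $\cO$. So the $T_i$ preserve the $\cO$-algebra generated by the $E_j,F_j,K_\mu$. By the triangular decomposition, each $F_\beta$ is then an $\cO$-combination of words of length $\het\beta$ in the $F_i$. Replacing $F_i$ by $B_i$ gives an element $B_\beta\in\Ui_\cO$ with top part $F_\beta$. For $\be=(\ba,\mu,\bc)\in\Lambda^+$, put
\[
\sm^\be=B_{\beta_N}^{a_N}\cdots B_{\beta_1}^{a_1}K_\mu E^\bc .
\]
Its top part is $\sx^\be$. By \eqref{eq:top} and induction on depth, the $\sm^\be$ form an $\cO$-basis of $\Ui_\cO$.

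Similarly, $F_\beta^\ell$ is a homogeneous Poisson polynomial in the $F_i^\ell$. The bracket respects depth. Substituting $F_i^\ell+Y_i^\ell$ for $F_i^\ell$ thus gives an element $b_\beta\in\Zi$ with top part $F_\beta^\ell$. Also $E_{\beta_k}^\ell\in\Zi$ for $k\le M$.

\subsection{A filtration}
Fix an integer $C_1>2\max_k\het\beta_k$, and then a large integer $C_2$. Define the \emph{degree} of a PBW monomial additively by
\[
\deg K_\mu=0,\qquad\deg E_{\beta_k}=C_1^k,\qquad\deg F_{\beta_k}=C_1^k+C_2\het\beta_k .
\]
The \emph{leading term} of an element is the sum of its terms of greatest degree. Given finitely many elements, we can take $C_2$ so large that the leading term of each comes from its top part. We do this for the $B_\beta$, the $b_\beta$, and the elements $f_o$ and $d_o$ defined below. Their definitions do not involve $C_2$.

In Proposition~\ref{prop:PBW}, a correction term has weight $\pm(\beta_j+\beta_k)$. It has fewer than $C_1$ factors, each of index less than $k$, so its degree is lower than that of the left side. The commutator $[E_\alpha,F_\beta]$ has depth less than $\het\beta$. For large $C_2$, it has degree less than $\deg E_\alpha+\deg F_\beta$. As in \cite[\S1.7]{DCK90}, straightening now shows that degree is an $\N$-filtration of $\U_\cO$. In $\Gr\U_\cO$, the $E_\alpha$ commute with the $F_\beta$, and the correction terms disappear. In particular,
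\[
\sx^\be\sx^\bff=q^{S(\be,\bff)}\sx^\bff\sx^\be\in q^{\Z}\sx^{\be+\bff}\qquad(\be,\bff\in\Lambda^+)
\]
for an alternating integral form $S$ on $\Lambda$.

Give subalgebras the induced filtration. Let $\cT\subset\Gr\U_v$ be the span of the $\sx^\be$, and let $\cT_0$ be the span of the $\sx^{\ell\be}$, for $\be\in\Lambda^+$.

\begin{proposition}\label{prop:gr}
We have $\Gr\Uiv=\cT$ and $\Gr\Zi=\Gr(Z_0\cap\Uiv)=\cT_0$.
\end{proposition}

\begin{proof}
The basis elements $\sm^\be$ have the distinct leading terms $\sx^\be$, which proves the first equality. The elements $b_\beta$, $E_{\beta_k}^\ell$ $(k\le M)$ and $K_\mu^\ell$ $(\mu\in P^\theta)$ show that $\cT_0\subset\Gr\Zi$. Finally,
\[
\Gr\Zi\subset\Gr(Z_0\cap\Uiv)\subset\Gr Z_0\cap\cT=\cT_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:gr} gives $\Zi=Z_0\cap\Uiv$. Choose a basis of $P^\theta$. Then $\cT$ is free over $\cT_0$ on the $\ell^n$ monomials $\sx^\be$ with all coordinates of $\be$ in $[0,\ell)$. By induction on degree, the corresponding $\sm^\be$ form a $\Zi$-basis of $\Uiv$ compatible with the filtrations.
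\end{proof}

\section{Parametrization of simple modules}\label{sec:par}

Let $D$ act on $G$ from the right by $g\cdot(g_1,g_2)=\theta(g_1)^{-1}gg_2$. The action is transitive, and the stabilizer of $1$ is $G_\theta$. The $G_\Delta$-orbits are the twisted conjugacy classes, and $\varphi$ is $G^*$-equivariant.

We recall why the largest dimension of a class is $\dim\g-m$. Take a general element $h$ in a maximal torus of $G^\theta$. The operator $\Ad_h\theta$ is semisimple, and its fixed space is the Lie algebra of that torus. So the classes of such $h$ have codimension $m$ and fill a dense subset of $G$.

\subsection{Symplectic leaves}

\begin{lemma}\label{lem:leaf}
Let $\cC$ be a class that meets $\varphi(\X)$. Then $\varphi^{-1}(\cC)$ is smooth of dimension $\dim\cC-\dim\g+n$, and its connected components are symplectic leaves.
\end{lemma}

\begin{proof}
Let $x=K^\perp c$ lie in $\varphi^{-1}(\cC)$, and put $\fq=\Ad_{c^{-1}}\g_\theta$. The differential of $\varphi$ is the inclusion
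\[
T_x\X=\g^*/(\g^*\cap\fq)\ \subset\ \mathfrak d/\fq=T_{\varphi(x)}G .
\]
Let $\fk_\Delta=\g_\Delta\cap\g_\theta\cong\fk$. By dimension, $\g_\theta=\fk_\Delta\oplus\fk^\perp$, and $\fk_\Delta$ is the annihilator of $\fk^\perp$ in $\g_\Delta$. So the covectors at $x$ are the $\eta\in\fk_\Delta$. By \eqref{eq:dress}, the tangent space to the leaf at $x$ is the image in $T_x\X$ of
\[
\pr(\fq)=\g^*\cap(\fq+\g_\Delta).
\]
This image is $T_x\X\cap T_{\varphi(x)}\cC$. We have $\dim\pr(\fq)=\dim\fq-\dim(\fq\cap\g_\Delta)=\dim\cC$. Hence the leaf has dimension $e=\dim\cC-\dim\g+n$.

Modulo $\fq$, the vector \eqref{eq:dress} equals minus the $\g_\Delta$-component of $\Ad_{c^{-1}}\eta$. This component depends holomorphically on $c$ and $\eta$, so Hamiltonian flows preserve $\varphi^{-1}(\cC)$. Thus $\varphi^{-1}(\cC)$ is a union of leaves of dimension $e$, while its Zariski tangent spaces have dimension at most $e$. It is therefore smooth, and the leaves are open in it.
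\end{proof}

\subsection{Isomorphisms of fibre algebras}
Let $H_2=G^*\cap G_\Delta=\{(\delta,\delta)\mid\delta\in H,\ \delta^2=1\}$.

\begin{lemma}\label{lem:trans}
The group $H_2$, acting by right translation, permutes the connected components of $\varphi^{-1}(\cC)$ transitively.
\end{lemma}

\begin{proof}
Fix $x\in\varphi^{-1}(\cC)$, and let $D_x\subset D$ be the stabilizer of $\varphi(x)$. It is conjugate to $G_\theta$, hence connected. The map $G^*\times G_\Delta\to D$, $(c,g)\mapsto cg^{-1}$, is a principal $H_2$-covering of a Zariski open subset of $D$. Therefore
\[
\mathcal W=\{(c,g)\in G^*\times G_\Delta\mid\varphi(x)\cdot c=\varphi(x)\cdot g\}
\]
is a principal $H_2$-covering of a nonempty Zariski open subset of $D_x$. That subset is connected, so $H_2$ is transitive on the components of $\mathcal W$. Since $G^*$ is transitive on $\X$, the equivariant map $(c,g)\mapsto xc$ sends $\mathcal W$ onto $\varphi^{-1}(\cC)$.
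\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Choose lifts $\tilde a\in\Ui_\cO$ depending linearly on $a\in\Zi$. The operator $[\tilde a,\cdot]/\hbar$ induces a derivation of $\Uiv$ extending $\{a,\cdot\}$. By Proposition~\ref{prop:fam}(3), the fibre algebras are constant on leaves.

For $(\delta,\delta)\in H_2$, define an automorphism of $\U$ by
\[
E_i\mapsto E_i,\qquad F_i\mapsto\alpha_i(\delta)F_i,\qquad K_\mu\mapsto\mu(\delta)K_\mu .
\]
It multiplies each PBW monomial and each generator of $\Ui$ by a sign, so it acts on $\U_v$ and $\Uiv$. Since $\ell$ is odd, it acts on $Z_0$ by the substitution $h\mapsto h\delta$, $u_-\mapsto\delta u_-\delta$. This is right translation by $(\delta,\delta)$. So the fibre algebras are also constant on $H_2$-orbits. Lemmas~\ref{lem:leaf} and~\ref{lem:trans} finish the proof.
\end{proof}

\section{The associated graded algebra}\label{sec:gr}

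\subsection{The radical of $S$}
For a weight $\lambda$, put
\[
\be(\lambda)=\Big(\big(\langle\alpha_{i_k}^\vee,\lambda\rangle\big)_{k\le N},\ (1+w_0)\lambda,\ \big(\langle\alpha_{\tau_0i_k}^\vee,\lambda\rangle\big)_{k\le M}\Big).
\]

\begin{lemma}\label{lem:rad}
Let $\Bbbk$ be $\mathbb Q$ or $\Z/\ell$. Let $\be=(\ba,\mu,\bc)$ lie in the radical of $S$ on $\Lambda\otimes\Bbbk$. Then $\lambda=\frac12(\mu+|\ba|)\in P\otimes\Bbbk$ is fixed by $\sigma$, and $\be=\be(\lambda)$.
\end{lemma}

\begin{proof}
Put $\lambda_k=\lambda-\sum_{j\le k}a_j\beta_j$, so that $\lambda+\lambda_N=\mu$. Pairing $\be$ with the exponent of $F_{\beta_k}$ gives
\[
0=\Big(\mu-\sum_{j<k}a_j\beta_j+\sum_{j>k}a_j\beta_j,\ \beta_k\Big)=(\lambda_{k-1}+\lambda_k,\beta_k).
\]
As $(\beta_k,\beta_k)$ is invertible in $\Bbbk$, this says that $a_k=\langle\beta_k^\vee,\lambda_{k-1}\rangle$. Hence $\lambda_k=s_{\beta_k}\lambda_{k-1}=s_{i_1}\cdots s_{i_k}\lambda$, and
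\[
a_k=\langle\alpha_{i_k}^\vee,\lambda\rangle,\qquad\mu=(1+w_0)\lambda .
\]
For the $E_{\beta_k}$, the same computation applies with $-\mu$ and $\bw$ in place of $\mu$ and $w_0$. So the $\theta$-fixed element $\lambda'=\frac12(-\mu+|\bc|)$ satisfies $c_k=\langle\alpha_{i_k}^\vee,\lambda'\rangle$ and $-\mu=(1+\bw)\lambda'$. With $\omega=|\bc|-|\ba|$, these formulas give
\begin{equation}\label{eq:omega}
2(\lambda+\bw\lambda')=-\omega,\qquad2(w_0\lambda+\lambda')=\omega .
\end{equation}

Pairing $\be$ with the elements $(1+\theta)\omega_i\in P^\theta$ gives $\theta\omega=-\omega$. Hence $\langle\alpha_j^\vee,\omega\rangle=0$ for $j\in\I_\bullet$, and $\bw\omega=\omega$. Apply $\theta\bw$ to the second equation in \eqref{eq:omega} and compare with the first. This yields $\sigma\lambda=\lambda$. The second equation also gives $c_k=\langle\alpha_{i_k}^\vee,\tau_0\lambda\rangle$.
\end{proof}

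\begin{lemma}\label{lem:cas}
Let $u$ be a central element of $\Uiv$ with $\{\Zi,u\}=0$. If $\sx^\be$ occurs in the leading term of $u$, then $\be$ lies in the radical of $S$ over $\Z$.
\end{lemma}

\begin{proof}
Let $\sum_\be\gamma_\be\sx^\be$ be the leading term of $u$. Given $\bff\in\Lambda^+$, choose $a\in\Zi$ with leading term $\sx^{\ell\bff}$. Lift $a$ and $u$ to $\Ui_\cO$ by keeping their coefficients in the PBW basis of $\Uiv$. The part of $[\tilde a,\tilde u]$ in degree $\deg a+\deg u$ is $\sum_\be\gamma_\be(q^{\ell S(\bff,\be)}-1)\sx^\be\sx^{\ell\bff}$. Dividing by $\hbar$ and specializing gives $\sum_\be\gamma_\be S(\bff,\be)\sx^\be\sx^{\ell\bff}=0$. So $S(\bff,\be)=0$ whenever $\gamma_\be\ne0$.
\end{proof}

\subsection{Twisted characters}
Let $o$ run over the $m$ orbits of $\sigma$ in $\I$, and put $\nu_o=\sum_{i\in o}\omega_i$. Call $F_{\beta_k}$ $(k\le N)$ and $E_{\beta_k}$ $(k\le M)$ the \emph{variables} of $\cT$. The \emph{colour} of $F_{\beta_k}$ is the orbit of $i_k$, and the colour of $E_{\beta_k}$ is the orbit of $\tau_0i_k$. Every colour occurs, because every letter occurs in a reduced word for $w_0$. The coordinate of $\be(\nu_o)$ at a variable is $1$ if the variable has colour $o$, and $0$ otherwise.

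\begin{proposition}\label{prop:char}
The vector $\be(\nu_o)$ lies in $\Lambda^+$ and in the radical of $S$. Put $z_o=\sx^{\be(\nu_o)}$. There is a function $f_o\in\C[\X]$ which is constant on leaves and whose leading term is a nonzero multiple of $z_o^\ell$.
\end{proposition}

\begin{proof}
Let $\nu=\tau_0\nu_o$, and let $V$ be the simple $G$-module of highest weight $\nu$. Since $\theta=\sigma w_0\bw$ on $P$ and $\sigma\nu=\nu$, the twist of $V$ by $\theta$ is isomorphic to $V$. Choose $\hat\theta\in\mathrm{GL}(V)$ with $\hat\theta g=\theta(g)\hat\theta$. The function $g\mapsto\tr_V(\hat\theta g)$ is constant on twisted classes. Let $f_o$ be its pullback along $\varphi$. By Lemma~\ref{lem:leaf}, $f_o$ is constant on leaves, so $\{\Zi,f_o\}=0$.

Take a weight basis of $V$, and write $|p|$ for the weight of a basis vector $p$. On $G^*$ we have
\begin{equation}\label{eq:trace}
f_o=\tr_V(h^{-1}u_+^{-1}\hat\theta h^{-1}u_-)=\sum_{p,r,s}h^{-|p|-|s|}\,(u_+^{-1})_{pr}\,\hat\theta_{rs}\,(u_-)_{sp}.
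\end{equation}
By Proposition~\ref{prop:Z0}, each summand is a combination of PBW monomials with $|\ba|=\ell(|p|-|s|)$ and $\mu=-\ell(|p|+|s|)$. The depth is greatest exactly when $p$ is the highest vector and $s$ is the lowest. Then $\hat\theta_{rs}\ne0$ for just one $r$, since $\theta|s|$ is an extremal weight. The functions $(u_+^{-1})_{pr}$ and $(u_-)_{sp}$ are nonzero, because $V$ is simple. So this summand is the top part of $f_o$. All its monomials satisfy
\[
\tfrac12(\mu+|\ba|)=-\ell w_0\nu=\ell\nu_o .
\]
By Lemmas~\ref{lem:cas} and~\ref{lem:rad}, every monomial in the leading term has exponent $\ell\be(\nu_o)$, and this exponent lies in the radical. It also lies in $\ell\Lambda^+$, by Proposition~\ref{prop:gr}.
\end{proof}

\begin{corollary}\label{cor:rad}
The radical of $S$ on $\Lambda/\ell\Lambda$ is the free $\Z/\ell$-module on the $m$ vectors $\be(\nu_o)$. Let $J$ consist of one variable of each colour, and let $\Lambda_J\subset\Lambda$ be the sublattice on which the coordinates in $J$ vanish. Then $S$ is nondegenerate on $\Lambda_J/\ell\Lambda_J$.
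\end{corollary}

\begin{proof}
The $\sigma$-fixed part of $P/\ell P$ is spanned by the $\nu_o$. So Lemma~\ref{lem:rad} and Proposition~\ref{prop:char} show that the $\be(\nu_o)$ span the radical. Their coordinates in $J$ form an identity matrix. Hence they are independent, and $\Lambda_J/\ell\Lambda_J$ is a complement to the radical.
\end{proof}

\section{Dimensions of simple modules}\label{sec:dim}

Consider the Rees algebras
\[
\widetilde A=\bigoplus_{k\ge0}(\Zi)_{\le k}\,t^k\ \subset\ \widetilde R=\bigoplus_{k\ge0}(\Uiv)_{\le k}\,t^k .
\]
By Proposition~\ref{prop:gr} and the proof of Theorem~\ref{thm:A}, $\widetilde A$ is a finitely generated domain and $\widetilde R$ is free of rank $\ell^n$ over it. Put $\widetilde\X=\MaxSpec\widetilde A$. The locus $t\ne0$ is $\X\times\C^\times$, and the fibre of $\widetilde R$ at $(x,t)$ is $\Ui_{v,x}$. The locus $t=0$ is
\[
\X_0=\MaxSpec\cT_0\cong\C^{N+M}\times(\C^\times)^{\rank P^\theta},
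\]
and the fibres over it are those of $\cT$ over $\cT_0$. The coordinates on $\X_0$ are the $\ell$th powers of the variables and of the $K_\mu$, for $\mu$ in a basis of $P^\theta$.

We use a standard fact on twisted group algebras of a finite abelian group $\Gamma$. If the commutator bicharacter has radical $\Gamma_0$, then the algebra is a product of $|\Gamma_0|$ matrix algebras of size $[\Gamma:\Gamma_0]^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Take the point of $\X_0$ with all coordinates equal to $1$. Its fibre is a twisted group algebra of $\Lambda/\ell\Lambda$ with commutator $v^S$. By Corollary~\ref{cor:rad}, it is a product of $\ell^m$ copies of $\Mat_{\ell^{N_0}}(\C)$. By Proposition~\ref{prop:fam}(1), the same holds on a nonempty open subset of the irreducible variety $\widetilde\X$. Hence it holds for $\Ui_{v,x}$ with $x$ in a dense open subset of $\X$.

Since $\Uiv$ is free over $\Zi$, it embeds in the product of these fibres. So it satisfies the standard identity of degree $2\ell^{N_0}$. For a simple module $V$, the quotient $\operatorname{End}(V)$ satisfies it too. The Amitsur--Levitzki theorem gives $\dim V\le\ell^{N_0}$.
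\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Let $\cL$ be the leaf through $x$. By Lemma~\ref{lem:leaf}, it is an irreducible locally closed subvariety of dimension $n-m$. Let $I\subset\Zi$ be its ideal, and let $\widetilde\cL$ be the closure of $\cL\times\C^\times$ in $\widetilde\X$. Then $\widetilde\cL\cap\X_0$ is the zero set of $\Gr I$. It is nonempty, because $1\notin I$ implies $1\notin\Gr I$. It is also the hypersurface $t=0$ in $\widetilde\cL$, so it has dimension $n-m$.

The ideal $I$ contains $f_o-f_o(x)$ for each $o$. By Proposition~\ref{prop:char}, every $z_o^\ell$ vanishes on $\widetilde\cL\cap\X_0$. Up to a unit, $z_o$ is the product of the variables of colour $o$. So the common zero set of the $z_o^\ell$ is the union of the subvarieties
\[
\X_J=\{\text{the coordinates in $J$ vanish}\}\subset\X_0,
\]
where $J$ consists of one variable of each colour. Each $\X_J$ is irreducible of dimension $n-m$. Therefore $\widetilde\cL$ contains some $\X_J$.

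Let $y\in\X_J$ be the point whose other coordinates equal $1$. In the fibre $\widetilde R_y$, the variables in $J$ are normal and nilpotent, so they kill every simple module. The quotient by them is a twisted group algebra of $\Lambda_J/\ell\Lambda_J$. By Corollary~\ref{cor:rad}, this quotient is $\Mat_{\ell^{N_0}}(\C)$.

By Proposition~\ref{prop:fam}(2), all simple modules have dimension at least $\ell^{N_0}$ over an open neighbourhood of $y$. This neighbourhood meets $\cL\times\C^\times$, so the bound holds at some point of $\cL$. By part (1), it holds at $x$. Part (2) gives the opposite inequality.
\end{proof}

\section{The full center}\label{sec:center}

\subsection{The Kolb--Letzter center}
In this section we adjoin a suitable root of $q$ and localize at a point above $\tilde v$. This changes neither $\U_v$ nor $\Uiv$.

Let $\nu$ be a $\sigma$-fixed dominant weight, and let $V$ be the simple $\U$-module of highest weight $\nu$. Choose a weight basis of Lusztig's $\cO$-lattice in $V$. By \cite[Theorem~4.10]{Ko20}, the elements
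\[
d_\nu=(\mathrm{id}\otimes\tr_q)\big(\mathcal R_{21}(1\otimes\mathcal K)\mathcal R\big)
\]
form a basis of the center of $\Ui$, where $\tr_q$ is the quantum trace on $V$. The \emph{Kolb--Letzter center} of $\Uiv$ is the span of their specializations. We use the following facts about the factors.

First, $\mathcal R=\Theta_{21}\kappa$, where $\kappa$ acts by $q^{-(\lambda,\lambda')}$ on a tensor product of vectors of weights $\lambda$ and $\lambda'$. By \cite[4.1.2 and 38.2.3]{Lus93},
\[
\Theta=\sum_\ba\gamma_\ba F^\ba\otimes\mathbf E^{(\ba)}=\sum_\ba\gamma'_\ba\mathbf F^{(\ba)}\otimes E^\ba,\qquad\gamma_\ba,\gamma'_\ba\in\cO^\times .
\]
Here $\mathbf E^{(\ba)}$ and $\mathbf F^{(\ba)}$ are the PBW bases of Lusztig's divided power forms of $\U^\pm$.

Second, $\mathcal K=\Upsilon\xi T_{\bw}^{-1}T_{w_0}^{-1}\sigma$, where $\xi$ is diagonal with entries in $\cO^\times$. The operators $T_w$ and $\sigma$ are automorphisms of the lattice which permute the extremal weight spaces. The quasi $K$-matrix $\Upsilon$ is the identity plus terms raising the weight. It preserves the lattice by \cite[Theorem~5.3]{BW18}.

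\begin{lemma}\label{lem:d}
The element $d_\nu$ lies in $\Ui_\cO$. For $\nu=\tau_0\nu_o$, the leading term of its image $d_o\in\Uiv$ is a nonzero multiple of $z_o$.
\end{lemma}

\begin{proof}
Put $L^-_{ps}=\sum_\ba\gamma_\ba\mathbf E^{(\ba)}_{ps}F^\ba$ and $L^+_{rp}=\sum_\ba\gamma'_\ba\mathbf F^{(\ba)}_{rp}E^\ba$. Up to a power of $q$ in each summand,
\[
d_\nu=\sum_{p,r,s}\mathcal K_{sr}\,L^-_{ps}\,K_{-|p|-|s|}\,L^+_{rp}.
\]
Every factor is integral, so $d_\nu\in\Ui_\cO$.

We now argue as for \eqref{eq:trace}. The depth is greatest exactly when $p$ is highest and $s$ is lowest. For this $s$, just one entry $\mathcal K_{sr}$ is nonzero. It is a unit, and $r$ is extremal. Up to units, a product of divided powers carries $s$ to $p$, and another carries $p$ to $r$. So $L^-_{ps}$ and $L^+_{rp}$ are nonzero modulo $\hbar$. Hence the monomials in the top part of $d_o$ satisfy $\frac12(\mu+|\ba|)=-w_0\nu=\nu_o$. Since $d_o$ has a central lift, $\{\Zi,d_o\}=0$. Lemmas~\ref{lem:cas} and~\ref{lem:rad} give the claim.
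\end{proof}

\subsection{Generators of the center}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The center of $\cT$ is spanned by the $\sx^\be$ with $\be\in\Lambda^+$ in the radical of $S$ modulo $\ell$. By Corollary~\ref{cor:rad}, such an $\be$ is uniquely of the form
\[
\be=\sum_ok_o\,\be(\nu_o)+\ell\bff,\qquad0\le k_o<\ell,\quad\bff\in\Lambda .
\]
At each variable, the first sum has its coordinate in $[0,\ell)$, so $\bff\in\Lambda^+$. Thus the center of $\cT$ is free over $\cT_0$ on the $\ell^m$ products $\prod_oz_o^{k_o}$.

The leading term of a central element of $\Uiv$ is central in $\cT$. By Proposition~\ref{prop:gr}, Lemma~\ref{lem:d} and induction on degree, the products $\prod_od_o^{k_o}$ with $0\le k_o<\ell$ form a $\Zi$-basis of the center of $\Uiv$.
\end{proof}

\end{document}
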